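\documentclass[11pt,a4paper,leqno]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\kk}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\Rkk}{\mathcal{R}\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\SHo}{\Sigma\mathrm{Ho}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\cone}{\mathrm{C}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Green--Julg type theorems for Banach algebras:\\ A short proof}
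\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Paravicini's Green--Julg theorem for proper group actions in the bivariant K-theory $\kk$, with arbitrary Banach algebras in both variables. Once the product of each algebra is multiplied by a suitable function on the orbit space, the unit and the co-unit of the adjunction can be assembled from four explicit contractive homomorphisms. The first unit-co-unit equation becomes an equality of homomorphisms, and the second follows by interchanging the two group variables of an iterated crossed product. The theorem for compact groups is a special case. We also treat the dual theorem for discrete groups.

\medskip
\noindent {\it Mathematics subject classification:} Primary 19K35; Secondary 22D15, 46M18
\end{abstract}

\noindent Paravicini introduced a Morita invariant bivariant K-theory $\kk$ for Banach algebras in \cite{ParI}. In \cite{ParII} he added an equivariant version $\kk_G$ and a version $\Rkk_G(X;\cdot,\cdot)$ for algebras over a $G$-space $X$. For proper actions he showed that the $\Leb^1$-crossed product is right adjoint to the pull-back from the orbit space. This is a Banach algebraic counterpart of the theorems of Green and Julg \cite{Julg} and of Tu \cite{Tu}; a version for Lafforgue's theory can be found in \cite{Par13}.

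The difficulty lies in the norms. The unit of the adjunction should be given by the idempotent attached to a cut-off function, but this idempotent may have infinite $\Leb^1$-norm. The proof in \cite[Section~5.2]{ParII}, the only one we know of, therefore renorms the algebra in the first variable and works in a category of Morita cycles. Each unit-co-unit equation is verified there by a homomorphism between Morita equivalences. For the second equation, two further bimodule completions have to be constructed, together with convolution estimates for them.

Two observations let us dispense with this. First, a sufficiently small multiple $q$ of the idempotent is integrable and satisfies $q*q=wq$ for a strictly positive invariant function $w$. If the product $ab$ is replaced by $wab$, the formulas for compact groups make sense for proper actions, with the norms unchanged. Second, we let the co-unit pass through $\mK B=\Leb^1(G,C_0(G,B))$, whose norm has the supremum inside the integral and not outside as in \cite{ParII}. Then $\Leb^1(G,\mK B)$ is a crossed product by $G\times G$ and has an isometric flip automorphism. The two homomorphisms that the second equation compares differ exactly by this flip. We need not compute the class of the flip, because its invertibility already gives the adjunction.

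We obtain the following results of \cite{ParII}.

\begin{theorem}[Green--Julg theorem for proper actions]\label{Thm:proper}
Let the locally compact Hausdorff group $G$ act properly on the locally compact Hausdorff space $X$, with $\sigma$-compact quotient.\footnote{This is the standing assumption of \cite[Section~5.2]{ParII}, where the theorem is proved. It supplies the cut-off function used there, although the displayed statement does not repeat it. Remark~\ref{Rem:paracompact} weakens it to paracompactness; we make no claim for non-paracompact quotients. The statement in \cite{ParII} also has ``$G$-$C_0(X/G)$'' in the hypothesis on $B$, a misprint for ``$G$-$C_0(X)$''.} For $C_0(X/G)$-Banach algebras $A$ and $G$-$C_0(X)$-Banach algebras $B$ there is a natural isomorphism
\[
\Rkk_G\bigl(X;\,C_0(X)\otimes_{C_0(X/G)}A,\,B\bigr)\ \cong\ \Rkk\bigl(X/G;\,A,\,\Leb^1(G,B)\bigr).
\]
\end{theorem}

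Naturality always refers to all morphisms of the bivariant categories.

\begin{corollary}\label{Cor:compact}
\begin{enumerate}
\item If $G$ is compact, then $\kk_G(A,B)\cong\kk(A,\Leb^1(G,B))$, naturally in the Banach algebra $A$, which is given the trivial action, and in the $G$-Banach algebra $B$.
\item If $X/G$ is compact in Theorem~\ref{Thm:proper}, then $\Rkk_G(X;C_0(X),B)\cong \mathrm{K}_0(\Leb^1(G,B))$, naturally in $B$.
\end{enumerate}
\end{corollary}

\begin{theorem}[Dual Green--Julg theorem]\label{Thm:dual}
For a discrete group $G$, a $G$-Banach algebra $A$ and a Banach algebra $B$ with trivial action, there is a natural isomorphism
\[
\kk_G(A,B)\ \cong\ \kk(\ell^1(G,A),B).
\]
\end{theorem}

The proofs of the two theorems use nothing from \cite{ParI,ParII} beyond the definition of the triangulated categories in question. Several ideas, however, are borrowed. The strategy of writing down a unit and a co-unit is that of \cite{ParII}; in other settings it appears in \cite{Meyer,Ellis,BEL}. The passage to a dense ideal in the first variable and, up to coordinates and norms, the homomorphism $j_B$ below also come from \cite{ParII}. So do the unit and co-unit in Section~\ref{Sec:dual}, which we handle with Connes' $2\times2$-matrix trick. The algebra $\mK B$ is a generalised $\Leb^1$-algebra in Leptin's sense and consists of convolution-dominated kernels, compare \cite{FGL}. The flip is the symmetry of two commuting actions that is familiar from Green's imprimitivity theorem. Lemma~\ref{Lem:hereditary} is modelled on the Morita equivalence of a C$^*$-algebra with a full hereditary subalgebra, compare \cite{Brown} and the dense hereditary subalgebras of \cite{Laf}. Lemma~\ref{Lem:adjunction} is categorical folklore.

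\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff group with a left Haar measure and $X$ is a locally compact Hausdorff $G$-space. Tensor products are completed projective ones. An expression like $\overline{PQ}$ denotes the closed linear span of the products, and $D^n$ is the closed linear span of the $n$-fold products in $D$. We do not assume that $D^2=D$.

\subsection{The bivariant categories}

We recall the definitions from \cite{ParI,ParII}. A \emph{$G$-$C_0(X)$-Banach space} is a non-degenerate Banach $C_0(X)$-module $E$ with a strongly continuous isometric $G$-action such that $g(fe)=(gf)(ge)$. A bounded approximate unit of $C_0(X)$ converges strongly to the identity on $E$. Hence the module action extends contractively to $C_b(X)$, the subspace $E_c:=C_c(X)E$ is dense, and closed invariant submodules are again $G$-$C_0(X)$-Banach spaces. Since an ideal of $C_0(X)$ without common zeros is dense, we also have:
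\begin{itemize}
\item[(N)] If $S\subseteq C_b(X)$ has no common zero, then $\overline{SE}=E$, and $Se=0$ implies $e=0$.
\end{itemize}
A \emph{$G$-$C_0(X)$-Banach algebra} is such a space with an equivariant $C_0(X)$-bilinear Banach algebra product. \emph{Homomorphisms} are bounded, equivariant and $C_0(X)$-linear. An extension is \emph{semi-split} if it has a linear section with these three properties.

A \emph{Morita equivalence} between $A$ and $D$ consists of $G$-$C_0(X)$-Banach bimodules ${}_AP_D$ and ${}_DQ_A$ with contractive, equivariant, $C_0(X)$-bilinear products $P\times Q\to A$ and $Q\times P\to D$. These have to make the \emph{linking algebra}
\[
\begin{pmatrix}A&P\\Q&D\end{pmatrix}
\]
associative, and to satisfy $A^n\subseteq\overline{PQ}$ and $D^n\subseteq\overline{QP}$ for some $n$. For example, $M_2(D)$ is a linking algebra; its corner inclusions are denoted by $\iota_1,\iota_2\colon D\to M_2(D)$.

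Write $A[0,1]=C([0,1],A)$, $\Sigma A=C_0(\,]0,1[\,,A)$ and $\cone_\varphi$ for the mapping cone of $\varphi$. The category $\SHo$ has objects $(A,m)$ with $m\in\mathbb Z$. Its morphisms from $(A,m)$ to $(B,n)$ are the elements of $\colim_k[\Sigma^{m+k}A,\Sigma^{n+k}B]$, where brackets denote homotopy classes. We identify $A$ with $(A,0)$, and $(\Sigma A,m)\cong(A,m+1)$ canonically. The mapping cone triangles make $\SHo$ a triangulated category. By definition, $\Rkk_G(X;\cdot,\cdot)$ is its Verdier localisation at
\begin{enumerate}
\item[(i)] the inclusions $\ker\pi\to\cone_\pi$, for the quotient maps $\pi$ of semi-split extensions, and
\item[(ii)] the corner inclusions of linking algebras.
\end{enumerate}
Thus semi-split extensions give distinguished triangles in a natural way, every morphism is a fraction of morphisms of $\SHo$, and a triangulated functor on $\SHo$ that inverts (i) and (ii) factors uniquely through the localisation. One omits $G$ if it is trivial, and writes $\kk_G$ if $X$ is a point. We call a homomorphism an \emph{equivalence} if it becomes invertible in the localisation.

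\subsection{Hereditary subalgebras}

\begin{lemma}\label{Lem:hereditary}
Let $A\to D$ be an injective homomorphism, and regard $A$ as a subalgebra of $D$ with its own norm. Assume that
\begin{itemize}
\item[\rm(H1)] $ada'\in A$ and $\norm{ada'}_A\le\norm{a}_A\norm{d}_D\norm{a'}_A$ for all $a,a'\in A$ and $d\in D$;
\item[\rm(H2)] $D^4\subseteq\overline{DAAD}$, which is automatic if $A$ is dense in $D$.
\end{itemize}
Then $A\to D$ is an equivalence.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the images of the multiplication maps $A\otimes D\to D$ and $D\otimes A\to D$, with the quotient norms. They are $G$-$C_0(X)$-Banach bimodules. The product of $D$ restricts to bounded maps $Q\times P\to D$ and, by (H1), $P\times Q\to A$. Both are contractive after the norm of $P$ is multiplied by a constant. We have $A^4\subseteq\overline{PQ}$ and, by (H2), $D^4\subseteq\overline{QP}$. So we obtain a linking algebra $\Lambda$ with an inclusion $\Lambda\to M_2(D)$. This inclusion is an equivalence, because $D$ is the lower right corner of both algebras. Hence $A\to\Lambda\to M_2(D)$ is an equivalence. It equals $A\to D$ followed by the equivalence $\iota_1$.
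\end{proof}

\subsection{Functors and adjunctions}

The statements of the theorems presuppose that certain functors act on the bivariant categories. We include the routine argument.

\begin{definition}
A functor $T$ from $G$-$C_0(X)$-Banach algebras to $G'$-$C_0(X')$-Banach algebras is \emph{admissible} if
\begin{itemize}
\item[(a)] $t\mapsto T(\ev_t)x$ is continuous for every $A$ and every $x\in T(A[0,1])$;
\item[(b)] $T$ preserves semi-split extensions;
\item[(c)] $T$ sends corner inclusions of linking algebras to equivalences.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lem:functors}
Admissible functors extend to triangulated functors between the bivariant categories, compatibly with composition. Natural transformations between admissible functors remain natural for these extensions.
\end{lemma}

\begin{proof}
By (a) and uniform boundedness, the maps $T(\ev_t)$ combine to a homomorphism $T(A[0,1])\to(TA)[0,1]$. So $T$ preserves homotopies. As $T0=0$ by (b), we also get natural homomorphisms $\gamma_B\colon T\Sigma B\to\Sigma TB$ and $\gamma_\varphi\colon T\cone_\varphi\to\cone_{T\varphi}$ for $\varphi\colon A\to B$. With $\id_{TA}$ they form a map between the semi-split extensions
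\[
T\Sigma B\rightarrowtail T\cone_\varphi\twoheadrightarrow TA
\qquad\text{and}\qquad
\Sigma TB\rightarrowtail \cone_{T\varphi}\twoheadrightarrow TA.
\]
By the five lemma, $\gamma_B$ is an equivalence if and only if $\gamma_\varphi$ is. For $\varphi=\id_B$ both middle terms are contractible. Hence all $\gamma_B$, and then all $\gamma_\varphi$, are equivalences.

Iteration gives natural isomorphisms $v_p\colon(T\Sigma^pA,m)\to(TA,m+p)$. Put $T(A,m):=(TA,m)$, and send the morphism represented by $f\colon\Sigma^{m+k}A\to\Sigma^{n+k}B$ to $v_{n+k}\circ(Tf,-k)\circ v_{m+k}^{-1}$. By naturality of $\gamma$, this does not change when $f$ is replaced by $\Sigma f$. The resulting functor on $\SHo$ commutes with the shift, and $\gamma$ identifies the image of the cone triangle of $\varphi$ with the cone triangle of $T\varphi$. So it is triangulated, and in particular additive. It inverts (ii) by (c). It inverts (i) because $T(\ker\pi)\to T\cone_\pi\to\cone_{T\pi}$ is the map (i) for $T\pi$. Hence it factors through the localisation.

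The maps $\gamma$ are defined by evaluations, so they are compatible with composition of functors and with natural transformations. The remaining assertions therefore hold for morphisms of $\SHo$, and hence for fractions of them.
\end{proof}

Suppose that $X$ is proper or a point, and put $Y:=X/G$. For a $C_0(Y)$-Banach algebra $A$ and a $G$-$C_0(X)$-Banach algebra $B$ we abbreviate
\[
FA:=C_0(X)\otimes_{C_0(Y)}A,\qquad LB:=\Leb^1(G,B).
\]
On $FA$, both $G$ and $C_0(X)$ act through the first factor. The algebra $LB$ has the product $(a*a')(s)=\int_G a(r)\,r(a'(r^{-1}s))\rmd r$ and the pointwise action of $C_0(Y)\subseteq C_b(X)$.

\begin{lemma}\label{Lem:FL}
The functors $F$ and $L$ are admissible.
\end{lemma}

\begin{proof}
Let $T$ be one of them. It comes from an additive functor on the underlying Banach spaces with their actions, and this functor does not increase the norms of linear maps. This gives (b). It also reduces (a) to elementary tensors $f\otimes x$, with $f\in C_0(X)$ or $f\in C_c(G)$ respectively, where it is clear.

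For (c) we show that $T$ preserves linking algebras. If $A^n\subseteq\overline{PQ}$, then $(TA)^n$ lies in the closed span of the tensors $f\otimes pp'$ with $p\in P$ and $p'\in Q$. These belong to $\overline{TP\cdot TQ}$. Indeed, for $F$ one factors $f$. For $L$ one takes the limit of $(u\otimes p)*(f\otimes p')$ over probability densities $u$ whose supports shrink to the identity. The other corner is treated alike.
\end{proof}

\begin{lemma}\label{Lem:adjunction}
Let $S\colon\mathcal C\to\mathcal D$ and $T\colon\mathcal D\to\mathcal C$ be functors, and let $\eta\colon\id\to TS$ and $\varepsilon\colon ST\to\id$ be natural transformations. If all morphisms
\[
\varepsilon_{SA}\circ S\eta_A\qquad\text{and}\qquad T\varepsilon_B\circ\eta_{TB}
\]
are invertible, then $\Phi\colon x\mapsto Tx\circ\eta_A$ is a natural bijection $\mathcal D(SA,B)\to\mathcal C(A,TB)$.
\end{lemma}

\begin{proof}
Let $\Psi(y):=\varepsilon_B\circ Sy$. By naturality, $\Psi\Phi(x)=x\circ(\varepsilon_{SA}\circ S\eta_A)$ and $\Phi\Psi(y)=(T\varepsilon_B\circ\eta_{TB})\circ y$. So $\Psi\Phi$ and $\Phi\Psi$ are bijective, and hence so is $\Phi$.
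\end{proof}

\section{The dual Green--Julg theorem}\label{Sec:dual}

Let $G$ be discrete and let $X$ be a point, so that $F$ equips an algebra with the trivial action and $L=\ell^1(G,\cdot)$. Theorem~\ref{Thm:dual} says that $L$ is left adjoint to $F$.

For a $G$-Banach algebra $A$, write elements of $LA$ as $\sum_g a_gU_g$, where the $U_g$ are the canonical isometric multipliers with $U_gaU_g^{-1}=ga$. Let $MA$ be $M_2(LA)$ with $g$ acting by conjugation with $V_g:=\diag(U_g,1)$. There are natural equivariant homomorphisms
\[
\alpha_A\colon A\to MA,\quad a\mapsto\diag(aU_e,0),\qquad\quad
\beta_A\colon FLA\to MA,\quad x\mapsto\diag(0,x).
\]
Since $MA$ is a linking algebra, $\beta_A$ is an equivalence. The functor $M$ thus inherits (c) from $FL$, and it satisfies (a) and (b) for the same reason as $L$. By Lemma~\ref{Lem:functors},
\[
\eta_A:=\beta_A^{-1}\circ\alpha_A\qquad\text{and}\qquad
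\varepsilon_B\colon LFB\to B,\quad \textstyle\sum_g b_gU_g\mapsto\sum_g b_g,
\]
are natural on the bivariant categories.

\begin{proof}[Proof of Theorem~\ref{Thm:dual}]
Applying $\varepsilon_B$ to each entry gives an equivariant homomorphism $\rho\colon MFB\to FM_2(B)$ with $\rho\circ\alpha_{FB}=F\iota_1$ and $\rho\circ\beta_{FB}=F\iota_2\circ F\varepsilon_B$. Hence
\[
F\iota_2\circ(F\varepsilon_B\circ\eta_{FB})=F\iota_1.
\]
The homomorphism $\pi\colon LMA\to M_2(LA)$, $m\mapsto\sum_g m(g)V_g$, satisfies $\pi\circ L\alpha_A=\iota_1$ and $\pi\circ L\beta_A=\iota_2\circ\varepsilon_{LA}$. Hence
\[
\iota_2\circ(\varepsilon_{LA}\circ L\eta_A)=\iota_1.
\]
As $\iota_1$ and $\iota_2$ are equivalences, Lemma~\ref{Lem:adjunction} applies with $S=L$ and $T=F$.
\end{proof}

\section{The Green--Julg theorem for proper actions}

Now let $G$ act properly on $X$ and let $Y=X/G$ be $\sigma$-compact. Theorem~\ref{Thm:proper} says that $F$ is left adjoint to $L$.

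\subsection{The unit}

\begin{lemma}\label{Lem:h}
There is a function $h\in C_0(X)$ with $0\le h\le1$ such that
\begin{enumerate}
\item the translates $th$, $t\in G$, have no common zero, and $t\mapsto f\cdot th$ has compact support for every $f\in C_c(X)$;
\item $q(s):=h\cdot sh$ defines an element $q\in\Leb^1(G,C_0(X))$ with $\norm{q}\le1$.
\end{enumerate}
The function $w(x):=\int_Gh(s^{-1}x)^2\rmd s$ is continuous and $G$-invariant, with $0<w\le1$ and
\[
q*q=wq.
\]
\end{lemma}

\begin{proof}
Take a countable locally finite partition of unity $(\chi_n)_{n\ge1}$ in $C_c(Y)$. Choose $f_n\in C_c(X)$ with $0\le f_n\le1$ such that $f_n$ is positive somewhere on each orbit in the support of $\chi_n$, and put $h_n:=\chi_nf_n$. By properness there are constants $C_n\ge1$ with $\int_G\norm{h_i\cdot sh_j}_\infty\rmd s\le C_n$ for all $i,j\le n$. Define
\[
h:=\sum_{n\ge1}2^{-n}C_n^{-1}h_n.
\]
Then $\norm{q}\le\sum_{m,n}2^{-m-n}\le1$. The function $h$ vanishes identically on no orbit, and over a compact subset of $Y$ only finitely many $h_n$ are non-zero. Together with properness this gives~1.

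It follows from 1.\ that $w$ is continuous and strictly positive, and it is invariant by left invariance of the Haar measure. If $x$ maximises $h$ on its orbit, then $w(x)\le\int_Gh(x)h(s^{-1}x)\rmd s\le\norm{q}\le 1$. Finally, $(q*q)(s)=\int_Gh\,(rh)^2\,(sh)\rmd r=w\,q(s)$.
\end{proof}

If $G$ is compact with total mass $1$ and $X$ is a point, one can take $h=q=w=1$.

\begin{definition}
Let $D$ be a $C_0(Y)$-Banach algebra or a $G$-$C_0(X)$-Banach algebra. Then $D_w$ denotes the same Banach space, with the same actions and with the product $(d,d')\mapsto wdd'$. We put
\[
\psi_D\colon D_w\to D,\quad d\mapsto wd.
\]
\end{definition}

The homomorphism $\psi_D$ is injective with dense range by (N), and $\psi_D(a)\,d\,\psi_D(a')=\psi_D(wada')$. So it is an equivalence by Lemma~\ref{Lem:hereditary}. Since $w$ is a function on $Y$, we have
\begin{equation}\label{Eq:w}
F(A_w)=(FA)_w,\quad F\psi_A=\psi_{FA},\qquad L(B_w)=(LB)_w,\quad L\psi_B=\psi_{LB}.
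\end{equation}
For a $C_0(Y)$-Banach algebra $A$, the equation $q*q=wq$ shows that
\[
\phi_A\colon A_w\to LFA,\qquad \phi_A(a)(s):=q(s)\otimes a,
\]
is a contractive homomorphism. The unit is
\[
\eta_A:=\phi_A\circ\psi_A^{-1}\ \in\ \Rkk(Y;A,LFA).
\]

\subsection{The co-unit}

\begin{definition}
For a $G$-$C_0(X)$-Banach algebra $B$, let $\mK B:=\Leb^1(G,C_0(G,B))$ be the crossed product for the action of $G$ on $C_0(G,B)$ by right translation. Writing $k(s,t)$ for $k(s)(t)$, we have
\[
\norm{k}=\int_G\sup_{t\in G}\norm{k(s,t)}\rmd s,\qquad (k*l)(s,t)=\int_Gk(r,t)\,l(r^{-1}s,tr)\rmd r.
\]
It is a $G$-$C_0(X)$-Banach algebra with $(gk)(s,t):=g\bigl(k(s,g^{-1}t)\bigr)$ and $(fk)(s,t):=f\cdot k(s,t)$.
\end{definition}

For $f\in C_0(X)$ and $b\in B$, the functions $t\mapsto f\cdot tb$ and $t\mapsto(tf)\cdot b$ lie in $C_0(G,B)$. Indeed, they are bounded by $\norm{f}_\infty\norm{b}$, and by properness they have compact support if $f\in C_c(X)$ and $b\in B_c$. So there are contractive linear maps
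\begin{align*}
j_B&\colon FLB\to\mK B,& j_B(f\otimes a)(s,t)&:=f\cdot t(a(s)),\\
\kappa_B&\colon B_w\to\mK B,& \kappa_B(b)(s,t)&:=t(q(s))\cdot b.
\end{align*}
They are equivariant and $C_0(X)$-linear by inspection. They are homomorphisms because
\begin{align*}
\bigl(j_B(f\otimes a)*j_B(f'\otimes a')\bigr)(s,t)&=ff'\cdot t\bigl((a*a')(s)\bigr),\\
\bigl(\kappa_B(b)*\kappa_B(b')\bigr)(s,t)&=t\bigl((q*q)(s)\bigr)\cdot bb'=t(q(s))\cdot wbb'.
\end{align*}

\begin{proposition}\label{Prop:kappa}
The homomorphism $\kappa_B$ is an equivalence.
\end{proposition}

\begin{proof}
Let $I$ be the set of all $b\in B$ for which
\[
\norm{b}_I:=\norm{b}+\int_G\norm{(th)b}\rmd t
\]
is finite. It is complete by Fatou's lemma, and it is an ideal with $\norm{xb}_I,\norm{bx}_I\le\norm{x}\norm{b}_I$ for $x\in B$. The map $b\mapsto(b,\,t\mapsto(th)b)$ identifies $I$ with a closed invariant submodule of $B\oplus\Leb^1(G,B)$. Here $C_0(X)$ acts pointwise on the second summand, and $G$ acts on it by $(g\xi)(t)=g(\xi(g^{-1}t))$. So $I$ is a $G$-$C_0(X)$-Banach algebra. It contains $B_c$ by Lemma~\ref{Lem:h}, so $B_c=I_c$ is dense in both $I$ and $B$. By Lemma~\ref{Lem:hereditary}, the inclusion $I_w\to B_w$ is an equivalence. It remains to check the hypotheses of the same lemma for the restriction $\kappa\colon I_w\to\mK B$ of $\kappa_B$.

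\emph{Injectivity.} If $\kappa(b)=0$, then $(th)^2b=\kappa(b)(e,t)=0$ for all $t$, because $q$ is continuous. Hence $b=0$ by (N).

For (H1) and (H2) we view the elements $k$ of the dense subalgebra $C_c(G\times G,B)$ of $\mK B$ as kernels $k[t,u]:=k(t^{-1}u,t)$. Then
\[
(k*l)[t,u]=\int_Gk[t,v]\,l[v,u]\rmd v,\qquad \int_G\norm{k[t,u]}\rmd u\le\norm{k}.
\]
For $b\in B_c$, the element $\kappa(b)$ is the compactly supported kernel $\kappa(b)[t,u]=(th)(uh)b$.

\emph{Condition} (H1). For $b,b'\in B_c$ and $k\in C_c(G\times G,B)$ we find
\[
\kappa(b)*k*\kappa(b')=\kappa(zb'),\qquad z:=\int_G\int_G(th)b\cdot(uh)k[t,u]\rmd u\rmd t.
\]
Since $\norm{h}_\infty\le1$, we have $\norm{z}\le\norm{b}_I\norm{k}$, and so $\norm{zb'}_I\le\norm{b}_I\norm{k}\norm{b'}_I$. Now (H1) follows by density.

\emph{Condition} (H2). For $\alpha,\beta\in C_c(G)$ and $x\in B$, put $x_{\alpha,\beta}[t,u]:=\alpha(t)\beta(u)x$ and $h_\beta:=\int_G\beta(t)\,th\rmd t\in C_0(X)$. For $b,b'\in B_c$ we have
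\[
x_{\alpha,\beta}*\kappa(b)*\kappa(b')*x'_{\beta,\alpha'}=\bigl(wh_\beta^2\cdot xbb'x'\bigr)_{\alpha,\alpha'}.
\]
The functions $wh_\beta^2$ have no common zero. By (N), the closed span of these products therefore contains $y_{\alpha,\alpha'}$ for all $y\in B^4$ and $\alpha,\alpha'\in C_c(G)$. Such kernels span a dense subspace of $\mK(B^4)$, and $\mK(B^4)$ contains $(\mK B)^4$.
\end{proof}

The co-unit is
\[
\varepsilon_B:=\psi_B\circ\kappa_B^{-1}\circ j_B\ \in\ \Rkk_G(X;FLB,B).
\]
The functors $(\cdot)_w$ and $\mK$ satisfy (a) and (b) by the first paragraph of the proof of Lemma~\ref{Lem:FL}. They satisfy (c) because the natural equivalences $\psi$ and $\kappa$ connect them to the identity functor. As $\psi$, $\phi$, $j$ and $\kappa$ are natural for homomorphisms, Lemma~\ref{Lem:functors} shows that $\eta$ and $\varepsilon$ are natural on the bivariant categories.

\subsection{The unit-co-unit equations}

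\begin{proposition}\label{Prop:equations}
\begin{enumerate}
\item For every $C_0(Y)$-Banach algebra $A$ we have $j_{FA}\circ F\phi_A=\kappa_{FA}$.
\item For every $G$-$C_0(X)$-Banach algebra $B$ there is an automorphism $\sigma$ of the $C_0(Y)$-Banach algebra $L\mK B$ such that $Lj_B\circ\phi_{LB}=\sigma\circ L\kappa_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Both sides send $f\otimes a$ to the function $(s,t)\mapsto f\cdot t(q(s))\otimes a$.

2. By Fubini's theorem, $L\mK B$ is the crossed product $\Leb^1(G\times G,C_0(G,B))$ for the action
\[
\bigl((g,s)\xi\bigr)(t)=g\bigl(\xi(g^{-1}ts)\bigr).
\]
The formula $\check\xi(t):=t(\xi(t^{-1}))$ defines an isometric, involutive, $C_0(Y)$-linear automorphism of $C_0(G,B)$. It interchanges the two factors of $G\times G$, since
\[
\bigl((g,s)\xi\bigr)^{\vee}(t)=tg\bigl(\xi(g^{-1}t^{-1}s)\bigr)=\bigl((s,g)\check\xi\bigr)(t).
\]
Hence $(\sigma x)(g,s,t):=t\bigl(x(s,g,t^{-1})\bigr)$ defines an automorphism of $L\mK B$. For $a\in LB$ we have
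\[
(L\kappa_B)(a)(g,s,t)=t(q(s))\cdot a(g),\qquad
(Lj_B\circ\phi_{LB})(a)(g,s,t)=q(g)\cdot t(a(s)),
\]
and $\sigma$ carries the first expression to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:proper}]
By (\ref{Eq:w}) and Proposition~\ref{Prop:equations},
\begin{align*}
\varepsilon_{FA}\circ F\eta_A&=\psi_{FA}\circ\kappa_{FA}^{-1}\circ j_{FA}\circ F\phi_A\circ\psi_{FA}^{-1}=\id_{FA},\\
L\varepsilon_B\circ\eta_{LB}&=\psi_{LB}\circ(L\kappa_B)^{-1}\circ\sigma\circ L\kappa_B\circ\psi_{LB}^{-1}.
\end{align*}
Both morphisms are invertible. By Lemma~\ref{Lem:adjunction}, the additive map $x\mapsto Lx\circ\eta_A$ is a natural isomorphism from $\Rkk_G(X;FA,B)$ to $\Rkk(Y;A,LB)$.
\end{proof}

In the notation of Lemma~\ref{Lem:adjunction}, the first line gives $\Psi=\Phi^{-1}$. So the second composite is in fact the identity as well.

\begin{proof}[Proof of Corollary~\ref{Cor:compact}]
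For the first part, let $X$ be a point. For the second, let $Y$ be compact. The functor $C(Y)\otimes\cdot$ from Banach algebras to $C(Y)$-Banach algebras is admissible, by the argument given for $F$. The forgetful functor in the other direction is admissible too. The homomorphisms $a\mapsto1\otimes a$ and $\chi\otimes d\mapsto\chi d$ satisfy the unit-co-unit equations. So Lemmas~\ref{Lem:functors} and~\ref{Lem:adjunction} give $\Rkk(Y;C(Y),LB)\cong\kk(\mathbb C,LB)$. Now apply Theorem~\ref{Thm:proper} to $A=C(Y)$, for which $FA=C_0(X)$, and use the natural isomorphism $\kk(\mathbb C,D)\cong\mathrm K_0(D)$, which \cite{ParI} establishes for every Banach algebra $D$.
\end{proof}

\begin{remark}\label{Rem:paracompact}
Theorem~\ref{Thm:proper} also holds if $Y$ is merely paracompact. Then $Y$ is a disjoint union of open $\sigma$-compact sets $Y_\lambda$. Choose the functions of Lemma~\ref{Lem:h} over each $Y_\lambda$, and let $D_\lambda$ be the summand of $D$ cut out by the characteristic function of $Y_\lambda$. Redefine $D_w$ as the $\ell^1$-direct sum of the algebras $(D_\lambda)_{w_\lambda}$, and do the same for $I_w$. Equation~(\ref{Eq:w}) persists because $F$ and $L$ commute with $\ell^1$-sums. The maps $\psi$, $\phi$ and $\kappa$ are contractive on each summand, so they extend to the sum. The inequalities (H1) can be summed over $\lambda$. Injectivity, (H2) and the identities of Proposition~\ref{Prop:equations} can be checked one summand at a time. The rest of the proof is unchanged.
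\end{remark}

\end{document}
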